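\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\av}[1]{\left[#1\right]_{\rm av}}
\newcommand{\KK}{\mathbb K}

\begin{document}

\title{Power-Law Lower Bounds on the Overlap Distribution\\
of Vector Spin Glasses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
I prove that the tail of the overlap distribution cannot vanish faster than a
power of the system size $L$ in the nearest-neighbor gauge glass and $XY$ spin
glass, at any low temperature $T$. For the three-dimensional gauge glass the
weight below any $q_0>1/\sqrt2$ is at least $cT^3L^{-4}$. Bounds with larger
exponents hold for every $q_0>0$ in the gauge glass and for $q_0\ge0.09$ in the
four-dimensional $XY$ spin glass. At $T=0$, system-size excitations of finite
energy occur with at least power-law probability in both models. The proof uses
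a topological obstruction that forces macroscopic degeneracies in certain
families of samples. It does not decide whether the tail survives as
$L\to\infty$.
\end{abstract}

It is still disputed whether a short-range spin glass can rearrange a finite
fraction of its spins at a finite cost in energy. The usual probe is the weight
that the distribution $P(q)$ of the spin overlap gives to values well below its
peak. In a system of linear size $L$ one writes this weight as $L^{-\theta'}$.
The droplet picture \cite{fh} has $\theta'>0$. Replica symmetry breaking
\cite{parisi} has $\theta'=0$ and space-filling excitations. The scenario of
Refs.~\cite{kmpy} has $\theta'=0$ and excitations with fractal surfaces. See
Ref.~\cite{chilin} for recent numerical work on Ising spins.

For vector spins, Katzgraber \cite{katz}, reviewing work with Young \cite{ky},
reported that the tail of $P(q)$ does not shrink with $L$ in the
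three-dimensional (3D) gauge glass and the four-dimensional (4D) $XY$ spin
glass. He tentatively inferred that system-size excitations of finite energy
exist. Data for small sizes, however, cannot establish even that $\theta'$ is
finite. The obvious large-scale excitation, a slow rotation of the spins, costs
an energy of order $L^{d-2}$ and gives only an exponentially small tail in
dimension $d\ge3$.

The analytic results I know of concern other models. For Ising ground states,
Chatterjee \cite{chatterjee} constructed macroscopic excitations whose cost per
interface bond tends to zero, which leaves the total cost free to diverge.
Franz, Parisi and Ricci-Tersenghi \cite{fpr} proved that the overlap fluctuates
in Ising chains with power-law couplings, and their proof needs the long-range
interactions. Vijay, Kim and Lee \cite{vkl} found replica symmetry breaking in a
short-range model with plaquette couplings and infinitely many spin components.
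I am not aware of a published power-law bound on the tail for a
nearest-neighbor vector spin glass.

Here I prove such bounds for the two models of Ref.~\cite{katz}, with no
assumption about the nature of the ordered phase. In particular $\theta'\le4$
for the 3D gauge glass. The idea is to apply a Lieb--Schultz--Mattis argument
\cite{lsm} to the spin correlation matrix of a classical system. The closest
precedents are the Berry-phase proof of gap closing under a twist in quantum
magnets \cite{hkh}, and constraints from translation symmetry that holds only on
average \cite{average}. Extensive eigenvalues of the correlation matrix were
used to count spin glass states in Ref.~\cite{sinova}. Tuning couplings to a tie
between sectors is also a step in Ref.~\cite{fpr}.

Both models are defined on a periodic hypercubic lattice of $N=L^d$ sites, with
$d\ge2$ and $L\ge4$, by
\begin{equation}
H=-\sum_{x,\mu}J_{x\mu}\cos(\phi_{x+\hat\mu}-\phi_x-A_{x\mu}).
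\end{equation}
In the gauge glass $J_{x\mu}=1$ and the $A_{x\mu}$ are independent and uniform
on $[0,2\pi)$. In the $XY$ spin glass $A_{x\mu}=0$ and the $J_{x\mu}$ are
independent standard Gaussians. I represent either kind of disorder by a
standard Gaussian vector $Z\in\mathbb R^{dN}$, setting
\begin{equation}\label{param}
J=Z\quad(XY),\qquad
A_{x\mu}=A^0_{x\mu}+2\pi\Phi(Z_{x\mu})\quad(\text{gauge glass}).
\end{equation}
Here $\Phi$ is the normal distribution function. The fixed phases $A^0$ may be
chosen freely, since they do not affect the law of $A$ modulo $2\pi$. In both
cases each bond term of $H=H_Z$ depends on one component of $Z$, with first and
second derivatives bounded by $8$.

For two replicas $\alpha$ and $\beta$ let
$q_\pm=N^{-1}\sum_xe^{i(\phi_x^\alpha\mp\phi_x^\beta)}$. The overlap, maximized
over the global symmetries of $H$, is $q=|q_+|$ for the gauge glass and
$q=\max(|q_+|,|q_-|)$ for the $XY$ spin glass. The weight below $q_0$ in one
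sample and its disorder average are
\begin{equation}
w=\langle\mathbf 1(q\le q_0)\rangle,\qquad
W(q_0)=\av{w}=\int_0^{q_0}P(q)\,dq .
\end{equation}
Throughout, $0<T\le1$ unless $T=0$ is specified. Positive constants $c$ and $K$
may change from line to line but never depend on $L$ or $T$.

Write $S_x=e^{i\phi_x}$ and $C=N^{-1}\langle SS^\dagger\rangle$. This matrix is
positive semidefinite with unit trace. Let
$\lambda_1\ge\lambda_2\ge\cdots$ be its eigenvalues. If replica $\beta$ is held
fixed, the thermal averages of $|q_+|^2$ and $|q_-|^2$ over replica $\alpha$ are
expectation values of $C$ in unit vectors. Hence
\begin{equation}\label{qbound}
\langle q^2\rangle_\alpha\le m\lambda_1,
\end{equation}
where $m=1$ for the gauge glass and $m=2$ for the $XY$ spin glass. If
$\lambda_1=\lambda_k$ then $\lambda_1\le1/k$, so Markov's inequality gives
\begin{equation}\label{wbound}
\lambda_1=\lambda_k\quad\Longrightarrow\quad
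w\ge w_0\equiv1-\frac{m}{kq_0^2}.
\end{equation}

I will force such a degeneracy somewhere in a continuous family of samples. The
following lemma builds the families and bounds what the forcing costs in
probability.

\begin{lemma}\label{family}
Let a finite group $\Gamma$ act smoothly and freely on a closed Riemannian
manifold $X$ of dimension $n$, and by orthogonal matrices $R_\gamma$ on
$\mathbb R^{dN}$. There is a random continuous family $Z(s)$, $s\in X$, such
that each $Z(s)$ is a standard Gaussian vector and $Z(\gamma s)=R_\gamma Z(s)$.
There is also an event $\Omega$ of probability at least $1/2$ such that
\begin{align}
&\sup_\phi|H_{Z(s)}(\phi)-H_{Z(s')}(\phi)|\le KN\,{\rm dist}(s,s')
\quad\text{on }\Omega,\label{lip}\\
&\av{\mathbf 1_\Omega\max_{s\in X}w(Z(s))}\le K(\sqrt N/T)^n\,W(q_0).
\label{cost}
\end{align}
The constant $K$ depends only on $d$ and on $X$ with its action. Neither $Z(s)$
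nor $\Omega$ depends on $T$ or $A^0$.
\end{lemma}

\begin{proof}
Since the action is free, there are smooth functions $u_1,\dots,u_{a_0}$ on $X$,
each with support disjoint from its images under all $\gamma\ne1$, such that
$\sum_{a,\gamma}u_a(\gamma^{-1}s)^2=1$. (Cover $X$ by small bump functions and
normalize them.) With independent standard Gaussian vectors $Z_a$, put
\[
Z(s)=\sum_{a,\gamma}u_a(\gamma^{-1}s)R_\gamma Z_a,\qquad
\Omega=\Big\{\sum_a\|Z_a\|^2\le2a_0dN\Big\}.
\]
Then $Z(\gamma s)=R_\gamma Z(s)$. For given $s$ and $a$ at most one $\gamma$
contributes, so $Z(s)$ is standard Gaussian. Markov's inequality shows that
$\Omega$ has probability at least $1/2$. On $\Omega$ we have
$\|Z(s)-Z(s')\|\le K\sqrt N\,{\rm dist}(s,s')$. Together with
$\|\nabla_ZH\|\le8\sqrt{dN}$ this gives \eqref{lip}.

Choose $\rho_0>0$ so that, for each $a$, a ball of radius $\rho_0$ meets at most
one image of the support of $u_a$. Fix a ball $B$ with center $s_0$ and radius
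$\rho=\rho_0T/\sqrt N$. On $B$, the vector $Z(s)$ is a combination of $a_0$
fixed independent standard Gaussian vectors, whose coefficients form a unit
vector that is Lipschitz in $s$. After a rotation in the index $a$,
\[
Z(s)=\sum_a\xi_a(s)Y_a,\qquad Y_1=Z(s_0),\qquad
0\le1-\xi_1\le K\rho^2,\quad |\xi_a|\le K\rho\ \ (a\ge2).
\]
The $Y_a$ are independent standard Gaussian vectors, and
$\sum\|Y_a\|^2=\sum\|Z_a\|^2$. Let $g(\phi)=\nabla_ZH(\phi)$ at $Z=Y_1$. On
$\Omega$, Taylor's formula gives, uniformly in $\phi$ and $s\in B$,
\[
\delta H(\phi)\equiv H_{Z(s)}(\phi)-H_{Y_1}(\phi)
=\sum_{a\ge2}\xi_a\,g(\phi)\cdot Y_a+O(\rho^2N).
\]
Let thermal averages now refer to the sample $Y_1$, and set
$G=g(\phi^\alpha)+g(\phi^\beta)-2\langle g\rangle$. Applying Jensen's inequality
to the denominator, we find on $\Omega$
\begin{align*}
w(Z(s))&=\frac{\big\langle\mathbf 1(q\le q_0)\,
e^{-(\delta H(\phi^\alpha)+\delta H(\phi^\beta))/T}\big\rangle}
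{\langle e^{-\delta H/T}\rangle^2}\\
&\le e^{K\rho^2N/T}\Big\langle\mathbf 1(q\le q_0)
\exp\Big(\frac{K\rho}{T}\sum_{a\ge2}|G\cdot Y_a|\Big)\Big\rangle .
\end{align*}
The last expression does not depend on $s$. Given $Y_1$ and the two replicas,
the $G\cdot Y_a$ are independent centered Gaussians of variance
$\|G\|^2\le KN$. Because $\rho^2N/T\le\rho^2N/T^2=\rho_0^2$, its average over
$Y_2,\dots,Y_{a_0}$ is at most $Kw(Y_1)$. Thus
$\av{\mathbf 1_\Omega\sup_Bw}\le KW(q_0)$. Covering $X$ by $K\rho^{-n}$ such
balls proves \eqref{cost}.
\end{proof}

\section*{Results}

I start with the gauge glass, where the simplest obstruction gives the best
exponent.

\begin{theorem}\label{gg}
For the gauge glass with $L$ even and any $q_0>1/\sqrt2$,
\[
W(q_0)\ge c\,T^3L^{-(2d-2)},\qquad c=c(d,q_0)>0 .
\]
\end{theorem}

\begin{proof}
Apply Lemma~\ref{family} to the sphere $X=S^2$ with $\Gamma=\mathbb Z_2$ acting
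by $s\mapsto-s$. On $\mathbb R^{dN}$ let $\Gamma$ act by the translation through
$L/2$ in direction $1$. Add a twist $\Theta$ by choosing $A^0_{x1}=\Theta/L$ and
$A^0_{x\mu}=0$ for $\mu\ne1$. This defines matrices $C(s,\Theta)$.

Let $U$ be the same translation acting on $\mathbb C^N$, and let
$D={\rm diag}(e^{2\pi ix_1/L})$. A twist by $2\pi$ is the gauge transformation
$D$, so
\begin{equation}\label{sym}
C(-s,\Theta)=UC(s,\Theta)U^\dagger,\quad
C(s,2\pi)=DC(s,0)D^\dagger,\quad UD=-DU .
\end{equation}

I claim that every realization of the family has a point of
$S^2\times[0,2\pi]$ where $\lambda_1=\lambda_2$. Suppose not. Then the projector
$\Pi(s,\Theta)$ on the top eigenvector is continuous. Choose
$0=\Theta_0<\dots<\Theta_M=2\pi$ so finely that, for all $s$, the top
eigenvectors at consecutive $\Theta_j$ are not orthogonal. Define the continuous
function
\[
h(s)={\rm Tr}\big[D^\dagger\,\Pi(s,\Theta_M)\cdots
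\Pi(s,\Theta_1)\Pi(s,\Theta_0)\big].
\]
By \eqref{sym} we can choose unit top eigenvectors $v_j$ at $\Theta_j$ with
$v_M=Dv_0$. Then $h(s)=\prod_{j=1}^Mv_j^\dagger v_{j-1}\ne0$. Again by
\eqref{sym}, $h(-s)=-h(s)$. But the Borsuk--Ulam theorem states that every
continuous odd map $S^2\to\mathbb C$ has a zero. This proves the claim. By
\eqref{wbound}, $w\ge w_0=1-1/(2q_0^2)>0$ at the degenerate point.

Next I show that $w$ stays bounded below in a window of twists. Fix $s$ and put
$\kappa=L^{d-2}$. Since $|\partial_\Theta^2H|\le\kappa$, the free energy
$F=-T\ln\mathcal Z_\Theta$ satisfies
\[
F''=\langle\partial_\Theta^2H\rangle-T^{-1}{\rm Var}(\partial_\Theta H)
\le\kappa .
\]
It is also $2\pi$-periodic, so $F'$ has zero mean over a period. Comparing
$F'(\Theta)$ with its mean over the preceding and the following period gives
$|F'|\le\pi\kappa$. Moreover
$H_\Theta\ge\frac12(H_{\Theta+\delta}+H_{\Theta-\delta})-\frac12\kappa\delta^2$.
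For $|\delta|\le T/\kappa$, the Cauchy--Schwarz inequality in the two-replica
integral therefore yields
\[
w_\Theta\le e^{\kappa\delta^2/T}\,
\frac{\mathcal Z_{\Theta+\delta}\mathcal Z_{\Theta-\delta}}{\mathcal Z_\Theta^2}
\,\sqrt{w_{\Theta+\delta}}\le e^{1+2\pi}\sqrt{w_{\Theta+\delta}} .
\]

Take a fixed grid of at most $8\kappa/T$ twists that comes within $T/\kappa$ of
every point of $[0,2\pi]$. For every realization we have shown
\[
\sum_{\Theta\in\text{grid}}\max_sw(s,\Theta)\ge e^{-2-4\pi}w_0^2 .
\]
Multiply by $\mathbf 1_\Omega$, average, and apply \eqref{cost} with $n=2$ to
each term. This gives $c\le(\kappa/T)(N/T^2)W(q_0)$, as required.
\end{proof}

To reach smaller overlaps, more eigenvalues have to coincide. The same is needed
for the $XY$ spin glass, where $m=2$ in \eqref{wbound}. The next lemma supplies
this. Its proof is a cohomological Borsuk--Ulam argument in the style of
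Ref.~\cite{fadell}, and uses standard facts about characteristic classes and cup
products \cite{topology}.

\begin{lemma}\label{top}
Let $\KK=\mathbb C$ and $p$ be a prime, or let $\KK=\mathbb R$ and $p=2$. For
$\ell\ge1$ set
\[
\omega=e^{2\pi i/p},\qquad k=p^\ell,\qquad \nu=(k-1)(k^2-1).
\]
Suppose that $N\ge k$ and that unitary matrices $U_1,\dots,U_{2\ell}$ on $\KK^N$
satisfy
\begin{equation}\label{weyl}
U_i^p=1\ \ (i\le2\ell),\qquad
U_iU_{\ell+i}=\omega\,U_{\ell+i}U_i\ \ (i\le\ell),
\end{equation}
with all other pairs commuting. There is a product of spheres $X$, depending only
on $\KK$, $p$ and $\ell$, with a free action of
$\Gamma=\mathbb Z_p^{2\ell}=\langle\gamma_1,\dots,\gamma_{2\ell}\rangle$ and the
following property. Every continuous family of Hermitian matrices on $\KK^N$
with $C(\gamma_is)=U_iC(s)U_i^\dagger$ has $\lambda_1=\lambda_k$ at some
$s\in X$. The dimension of $X$ is $\nu$ for $\KK=\mathbb R$ and $2\nu+2\ell$ for
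$\KK=\mathbb C$.
\end{lemma}

\begin{proof}
Let $\mathcal L$ be the set of all $k^2$ linear forms in the polynomial ring
$\mathbb F_p[y_1,\dots,y_{2\ell}]$, and let $\eta$ be the product of the nonzero
ones. For each $y\in\mathcal L$ we have $\prod_{y'\ne y}(y-y')=\eta$. Comparing
leading coefficients in the Lagrange interpolation of $z^j$ at the nodes
$\mathcal L$ therefore gives
\begin{equation}\label{powers}
\sum_{y\in\mathcal L}y^j=
\begin{cases}0,&0\le j<k^2-1,\\ \eta,&j=k^2-1 .\end{cases}
\end{equation}

The polynomial $\eta^{k-1}$ is nonzero and homogeneous of degree $\nu$. Pick a
monomial $\prod_iy_i^{n_i}$ that occurs in it; all $n_i\ge1$. Let $X$ be the
product of the unit spheres of the spaces $\KK^{n_i+1}$, with $\gamma_i$
multiplying the $i$th factor by $\omega$. It has the stated dimension, and
$X/\Gamma$ is a product of real projective spaces or lens spaces.

All cohomology below has coefficients in $\mathbb F_p$. Let $c_j$ denote the
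Stiefel--Whitney classes if $\KK=\mathbb R$, and the Chern classes modulo $p$ if
$\KK=\mathbb C$. Each character $\chi$ of $\Gamma$ defines a line bundle
$\mathcal O_\chi$ on $X/\Gamma$. Identify $y_i$ with $c_1$ of the bundle of the
$i$th basic character, so that $y_\chi=c_1(\mathcal O_\chi)$ runs through
$\mathcal L$. The $y_i$ generate the subring
$\mathbb F_p[y_1,\dots,y_{2\ell}]/(y_1^{n_1+1},\dots,y_{2\ell}^{n_{2\ell}+1})$
of $H^*(X/\Gamma)$. The chosen monomial is the only one of degree $\nu$ that
survives there. Hence
\begin{equation}\label{nonzero}
\eta^{k-1}\ne0\quad\text{in }H^*(X/\Gamma).
\end{equation}

Suppose that $\lambda_1>\lambda_k$ everywhere. Then the invariant open sets
$X_r=\{\lambda_r>\lambda_{r+1}\}$, $r=1,\dots,k-1$, cover $X$. I show that
$\eta$ vanishes on each $X_r/\Gamma$.

On $X_r$ the span $V(s)$ of the top $r$ eigenvectors is a vector bundle, and
$U_iV(s)=V(\gamma_is)$. Let $u_1,\dots,u_{2\ell}$ be the clock and shift matrices
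on $\KK^k=(\KK^p)^{\otimes\ell}$, ordered so that they obey the same relations as
the $U_i$. The matrices $U_i\otimes\bar u_i$ commute and their $p$th powers equal
one. They define an action of $\Gamma$ on $V\otimes\KK^k$, which thus descends to
a bundle $\mathcal F$ of rank $rk$ on $X_r/\Gamma$.

Each $1\otimes\bar u_j$ preserves the fibers. Conjugation by it multiplies the
action of one generator by $\omega^{\pm1}$ and leaves the others unchanged.
Products of these maps realize every character, so
$\mathcal F\otimes\mathcal O_\chi\cong\mathcal F$ for all $\chi$. The formula for
the top class of a tensor product with a line bundle now gives
\[
\sum_{j=0}^{rk}c_j(\mathcal F)\,y^{rk-j}=c_{rk}(\mathcal F)
\qquad\text{for all }y\in\mathcal L .
\]
Multiply by $y^{k^2-1-rk}$, whose exponent lies between $1$ and $k^2-2$, and sum
over $y$. By \eqref{powers}, only the term $j=0$ survives on the left, and
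nothing survives on the right. Thus $\eta=0$ on $X_r/\Gamma$.

If $k-1$ classes vanish on the respective members of an open cover, their cup
product vanishes. So $\eta^{k-1}=0$, contradicting \eqref{nonzero}.
\end{proof}

\begin{theorem}\label{ggsmall}
Given $q_0>0$, let $p$ be a prime with $p>q_0^{-2}$. For the gauge glass with $L$
divisible by $p$,
\[
W(q_0)\ge c\,(T/\sqrt N)^n,\qquad n=2(p-1)(p^2-1)+2,
\]
where $c=c(d,p,q_0)>0$.
\end{theorem}

\begin{proof}
I use magnetic translations \cite{zak} in a uniform field of $p$ flux quanta.
Extend the spins to $\mathbb Z^d$ by
\[
S_{x+L\hat1}=e^{2\pi ipx_2/L}S_x,\qquad S_{x+L\hat\mu}=S_x\quad(\mu\ne1),
\]
and add the phase $2\pi px_1/L^2$ to each bond in direction $2$. Every bond
energy is then $L$-periodic. In the box $\{0,\dots,L-1\}^d$ this is the periodic
model with a particular choice of $A^0$ in \eqref{param}. With $b=L/p$, define
\[
(U_1S)_x=e^{2\pi ix_2/L}S_{x-b\hat1},\qquad (U_2S)_x=S_{x-b\hat2}.
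\]
These maps preserve the boundary conditions, and
$U_1^p=U_2^p=1$, $U_1U_2=\omega U_2U_1$.

Let $R_\mu$ translate the bond variables by $b\hat\mu$. Then
$H_{R_\mu Z}(U_\mu S)=H_Z(S)$ for $\mu=1,2$. Indeed, under $U_1$ the phase
$2\pi/L$ gained on a bond in direction $2$ equals the change $2\pi pb/L^2$ in the
added phase. Hence $C(R_\mu Z)=U_\mu C(Z)U_\mu^\dagger$.

Take $X$ from Lemma~\ref{top} with $\KK=\mathbb C$ and $\ell=1$, and take $Z(s)$
from Lemma~\ref{family}. Every realization has a point with
$\lambda_1=\lambda_p$. By \eqref{wbound}, $\max_sw\ge1-1/(pq_0^2)>0$, and
\eqref{cost} gives the result.
\end{proof}

I now turn to the $XY$ spin glass. Its disorder is invariant only under gauge
transformations by signs, but these suffice.

\begin{theorem}\label{xy}
Let $k=2^\ell$ with $2\le\ell\le2d$, and let $q_0>\sqrt{2/k}$. For the $XY$ spin
glass with $L$ divisible by $4$,
\[
W(q_0)\ge c\,(T/\sqrt N)^n,\qquad n=(k-1)(k^2-1),
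\]
where $c=c(d,k,q_0)>0$.
\end{theorem}

\begin{proof}
The symmetry $\phi\to-\phi$ makes $C$ real. For each coordinate, the maps
$x_\mu\mapsto x_\mu+L/2$ and $x_\mu\mapsto-1-x_\mu$ are commuting involutions of
the lattice. Since $4$ divides $L$, neither they nor their product has a fixed
point. So $\mathbb Z_2^{2d}$ acts freely on the sites, and so does a subgroup
$\mathbb Z_2^\ell$.

Choose one site in each orbit of this subgroup. Every site $x$ is the image of a
chosen site under a unique element $(g_1(x),\dots,g_\ell(x))$. For $i\le\ell$,
let $U_i$ be the permutation matrix of the $i$th generator, and let
$U_{\ell+i}={\rm diag}((-1)^{g_i(x)})$. These real matrices satisfy the
hypotheses of Lemma~\ref{top} with $p=2$.

Regard $J$ as a symmetric $N\times N$ matrix supported on the bonds, and set
$R_iJ=U_iJU_i^{\mathsf T}$. The $R_i$ are signed permutations of the bond
variables. They are involutions and they commute, because the signs in
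\eqref{weyl} cancel. Thus they define an orthogonal action of
$\mathbb Z_2^{2\ell}$. Since $H_{R_iJ}(U_iS)=H_J(S)$, we have
$C(R_iJ)=U_iC(J)U_i^{\mathsf T}$. Lemmas~\ref{family} and~\ref{top} give a point
with $\lambda_1=\lambda_k$ in every realization. The result follows from
\eqref{wbound} with $m=2$ and \eqref{cost}.
\end{proof}

For $d=4$ one may take $k=256$, which covers all $q_0\ge0.09$. The same families
also give a statement about energies at $T=0$.

\begin{theorem}\label{zero}
Assume the hypotheses of Theorem~\ref{gg}, \ref{ggsmall} or~\ref{xy}, with $n=3$
in the first case, and let $0<E\le1$. With probability at least $c(E/N)^n$, every
ground state $\phi^0$ admits a configuration $\phi$ with
\[
H(\phi)-H(\phi^0)\le E\qquad\text{and}\qquad q(\phi,\phi^0)\le q_0 .
\]
\end{theorem}

\begin{proof}
Fix a realization in $\Omega$ of the corresponding family. Its parameter space,
$S^2\times[0,2\pi]$ or $X$, is compact and has dimension $n$. For each $T>0$ some
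member has $\lambda_1\le1/k$, where $k=2$, $p$ or $2^\ell$ in the three cases.

Along a sequence $T\to0$, the Hamiltonians of these members converge uniformly
to that of a member $H_*$, and their Gibbs measures converge weakly. The limit
measure is supported on the ground states of $H_*$ and still has
$\lambda_1\le1/k$. The bound \eqref{qbound} applies to it. So for any
configuration $\phi^0$, some ground state $\phi$ of $H_*$ satisfies
$q(\phi,\phi^0)^2\le m/k<q_0^2$.

By \eqref{lip} and $|\partial_\Theta H|\le N$, there is a fixed net of at most
$K(N/E)^n$ parameter values, one of which has $\sup_\phi|H-H_*|\le E/2$. Every
ground state of $H_*$ lies within $E$ of the minimum of that $H$, so this sample
has the stated property. Each net point is distributed as the original model, and
$\Omega$ has probability at least $1/2$. A union bound over the net completes the
proof.
\end{proof}

\section*{Conclusions}

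In both models simulated in Ref.~\cite{katz}, system-size excitations of finite
energy exist with at least power-law probability, and the tail of $P(q)$ is
bounded below by a power of $L$. This holds for all sizes with the stated
divisibility and for arbitrarily low temperatures. The proofs neither assume nor
establish spin glass order. The bounds are of interest when the peak of $P(q)$
lies above $q_0$. They then rule out the exponentially small tail of a rigid
state whose only large-scale excitations are spin waves.

The results fall short of the value $\theta'=0$ suggested by the simulations. For
$q_0>1/\sqrt2$ they give $\theta'\le4$ in the 3D gauge glass. In the 4D $XY$ spin
glass they give only $\theta'\le90$, from $k=4$, so there the content is the
power law and not its exponent. The droplet picture, replica symmetry breaking
and the intermediate scenario are all compatible with these bounds. The argument
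says nothing about the fractal dimension of the excitations or the variance of
the link overlap. It uses a single degenerate point in each family of samples,
and a lower bound on the number of well separated points would improve the
exponents.

\end{document}
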